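\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\bH}{\mathbf H}
\newcommand{\bP}{\mathbf P}
\newcommand{\bW}{\mathbf W}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\sL}{\mathsf L}
\newcommand{\sM}{\mathsf M}
\newcommand{\fm}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\fr}{\mathrm{free}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}

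\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title[Outliers under an arbitrary deformation]
{Singular value outliers of large rectangular random matrices
with an additive deformation of arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Sigma_n=n^{-1/2}C_n^{1/2}X_nD_n^{1/2}+P_n$, where $X_n$ is an $N\times n$ matrix with independent standardized real or complex entries, $C_n$ and $D_n$ are bounded nonnegative matrices, and $P_n$ is deterministic. We determine the joint fluctuations of every bounded group of isolated singular values of $\Sigma_n$. The groups may lie in any gap of the spectrum and have any internal spacing, and nothing is assumed on the rank, the norm or the singular vectors of $P_n$. The entries need only satisfy $t^4\PP(|X_{ij}|>t)\to0$, a condition that cannot be weakened. When $\rank P_n=o(n)$, the locations and the exact indices of the outliers are obtained without any separation between them. As a corollary, a conjecture of Chapon, Couillet, Hachem and Mestre on delocalized deformations is shown to hold up to an explicit third moment shift.
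\end{abstract}

\maketitle

\section{Introduction}

\subsection{The model and the literature}
Consider the $N\times n$ matrices
\[
\Sigma_n=n^{-1/2}C_n^{1/2}X_nD_n^{1/2}+P_n,\qquad N=O(n),\quad n\to\infty,
\]
where $X_n$ has independent centered entries of unit variance and the other matrices are deterministic. In array processing, $P_n$ is a signal, while $C_n$ and $D_n$ describe the correlations of the noise in space and in time. Most singular values of $\Sigma_n$ gather in bulks, but a few of them, the outliers, may lie in the gaps. We ask where they are, which indices they carry, and how they fluctuate.

Chapon, Couillet, Hachem and Mestre \cite{CCHM}, building on \cite{BGN}, treated the case where $X_n$ is complex Gaussian, $C_n=I$, $D_n$ is diagonal, and $P_n$ has bounded norm and fixed rank. Under a convergence assumption on the pair $(P_n,D_n)$ they located the outliers in every gap. Under further assumptions on the structure of this pair and on rates of convergence, they found the fluctuations of the outliers beyond the last bulk. They left open the indices of the other outliers, and conjectured that their fluctuation theorem has an analogue for non Gaussian entries when the singular vectors of $P_n$ are delocalized.

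The closest later work on fluctuations is that of Lin, Pan, Zhao and Zhou \cite{LPZZ}. They allow a general covariance on one side and non Gaussian real entries with moments of all orders. Their deformation has bounded rank and norm, and their theorem covers the largest outliers when these are simple and well separated. Overlapping outliers are left as an open problem. For Wigner matrices with a finite rank deformation, the dependence of the fluctuations on the law of the entries was discovered in \cite{CDF} and studied further in \cite{RS}. Knowles and Yin \cite{KY} described overlapping outliers by a small random matrix made of an explicit function of the entries, a third moment shift and a Gaussian term. Our answer has the same form. For deformations of full rank, fluctuations are known for the GUE \cite{CP} and for complex Wigner matrices with a diagonal deformation \cite{Cap}. Multiplicative spikes of a separable covariance are studied in \cite{WQ}.

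At first order, growing ranks were considered by Huang \cite{Huang} for Hermitian models, by Liu et al.\ \cite{Liu} for separated spikes and rank $O(n^{1/3})$, and by Shmalo \cite{Shm}, who reaches rank $o(n)$ for deterministic signals in white noise under a logarithmic Sobolev inequality. The inequalities of \cite{BBvH,BCSvH,BvH} compare the spectrum of a very general random matrix with that of a free model, although not at the scale of the fluctuations. We rely on them for the absence of eigenvalues in the gaps.

Our main result consists of Theorems \ref{th:all} and \ref{th:2}. Whenever a window of fixed width contains a bounded number of singular values, they give the indices and the joint law, at scale $n^{-1/2}$, of those in its interior. This is the only hypothesis involving $P_n$. The covariances are arbitrary on both sides, no convergence is assumed, and the tail condition on the entries is weaker than a fourth moment and is necessary. We do not treat outliers that approach the edge of a bulk, nor groups whose size grows at the scale $n^{-1/2}$.

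Section \ref{sec:results} states the results and Section \ref{sec:tools} collects the tools. The first order results are proved in Section \ref{sec:first} and the second order result in Section \ref{sec:second}. Two technical lemmas are proved in the appendix.

\section{Problem description and main results}\label{sec:results}

The index $n$ is usually omitted. The matrix $P$ is an arbitrary deterministic $N\times n$ matrix.

\begin{assumption}\label{as:1}
The matrices $C$ and $D$ are deterministic, Hermitian and nonnegative, and $\sup_n(N/n+\|C\|+\|D\|)<\infty$.
\end{assumption}

\begin{assumption}\label{as:2}
The entries $X_\alpha$, $\alpha=(i,j)$, of $X$ are independent, with $\E X_\alpha=0$ and $\E|X_\alpha|^2=1$. Either $X,C,D,P$ are real, and we set $\beta=1$, $\F=\R$, or $\E X_\alpha^2=0$ for all $\alpha$, and we set $\beta=2$, $\F=\C$. Moreover,
\begin{equation}\label{tail}
\lim_{t\to\infty}\ \sup_{n,\alpha}\ t^4\,\PP(|X_\alpha|>t)=0 .
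\end{equation}
\end{assumption}

Both assumptions are in force throughout. We put
\[
\kappa=1+\max_\alpha\E|X_\alpha|^4\one_{|X_\alpha|\le n^{1/4}}=O(\log n).
\]
For a fixed entry law with a finite fourth moment, \eqref{tail} holds and $\kappa$ is bounded.

We work with Hermitian matrices of size $N+n$. Let
\[
\bH=\begin{bmatrix}0&\Sigma\\ \Sigma^*&0\end{bmatrix}=\bP+\bW,\quad
\bP=\begin{bmatrix}0&P\\ P^*&0\end{bmatrix},\quad
B_1=\begin{bmatrix}C&0\\0&0\end{bmatrix},\quad
B_2=\begin{bmatrix}0&0\\0&D\end{bmatrix}.
\]
The eigenvalues of $\bH$ are denoted $s_1\ge\dots\ge s_{N+n}$. The first $\min(N,n)$ of them are the singular values of $\Sigma$. Let $\ba_i$ and $\bb_j$ be the columns of $C^{1/2}$ and $D^{1/2}$, placed in the first and second block of $\F^{N+n}$. Then
\[
\bW=n^{-1/2}\sum_\alpha\Delta_\alpha(X_\alpha),\qquad \Delta_\alpha(h)=h\,\ba_i\bb_j^*+\bar h\,\bb_j\ba_i^* .
\]
For vectors and matrices of size $N+n$ we abbreviate $x_i=\ba_i^*x$, $x_j=\bb_j^*x$, $Y_{ii}=\ba_i^*Y\ba_i$, $Y_{ij}=\ba_i^*Y\bb_j$, $Y_{jj}=\bb_j^*Y\bb_j$, and so on. Finally, we set
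\[
\langle Y\rangle=n^{-1}\Tr Y,\qquad \cS[Y]=\langle B_2Y\rangle B_1+\langle B_1Y\rangle B_2 .
\]

The noise alone is described by the equation $M_0(z)^{-1}=-z-\cS[M_0(z)]$. For $\Im z>0$ it has a unique solution with positive imaginary part. This solution is the Stieltjes transform of a nonnegative matrix-valued measure of total mass $I$ \cite{HRS}, whose support we call $\mathcal B_n$.

Let $\cJ$ be a closed interval, bounded below and disjoint from $\mathcal B_n$. For $s\in\cJ$, let $e_1(s)\ge e_2(s)\ge\cdots$ be the eigenvalues of $\bP+M_0(s)^{-1}$. Each $e_q$ is continuous and decreasing. Let $\rho_q$ be its zero in $\cJ$. If there is none, let $\rho_q=\inf\cJ$ when $e_q<0$ and $\rho_q=\sup\cJ$ when $e_q>0$.

\begin{theorem}\label{th:1}
Assume that $\rank P=o(n)$ and $\inf_n\dist(\cJ,\mathcal B_n)>0$. Let $\pi_\cJ$ be the nearest point projection of $\R$ onto $\cJ$. Then
\[
\max_q|\pi_\cJ(s_q)-\rho_q|\longrightarrow0
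\]
in probability. The convergence is almost sure if $\sup_{n,\alpha}\E|X_\alpha|^{13}<\infty$.
\end{theorem}

When $C=I$, the upper left block of $M_0(s)$ is $s\,m_n(s^2)I$. Here $c_n=N/n$ and $m_n(x)$ solves $x=-1/m_n+n^{-1}\Tr D(I+c_nm_nD)^{-1}$, as in \cite{CCHM}. The following corollary settles the question of the indices. The link with $\E\Sigma^*\Sigma$ was observed in \cite{Liu} for the largest outliers.

\begin{corollary}\label{cor:index}
Let $C=I$ and $\cJ\subset(0,\infty)$, and let $\theta_1\ge\dots\ge\theta_n$ be the eigenvalues of $\E\Sigma^*\Sigma=c_nD+P^*P$. Then $e_q(s)=0$ if and only if $q\le n$ and $\theta_q=-1/m_n(s^2)$. In that case, $\rho_q^2=\theta_q+\theta_q\,n^{-1}\Tr D(\theta_q-c_nD)^{-1}$.
\end{corollary}

We now drop the condition on the rank, so that the parameters of the noise must be replaced by parameters that depend on $P$. For Hermitian $M,M'$ and $a,b\in\{1,2\}$, let
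\[
\Gamma(M,M')_{ab}=\langle B_aMB_bM'\rangle,\qquad J=\begin{bmatrix}0&1\\1&0\end{bmatrix}.
\]
The matrix $\Gamma=\Gamma(M,M)$ has nonnegative entries, and the spectral radius of $J\Gamma$ is
\[
\varrho(M)=\Gamma_{12}+\sqrt{\Gamma_{11}\Gamma_{22}} .
\]

\begin{definition}\label{def}
Fix $\eps\in(0,1/2)$. Given real numbers $s,\delta,\tilde\delta$, let $e_1\ge e_2\ge\cdots$ be the eigenvalues of
\[
\cH=\bP-s-\tilde\delta B_1-\delta B_2 .
\]
Let $M$ be obtained from $\cH$ by replacing each eigenvalue $e$ with $1/e$ if $|e|>\eps$, and with $1$ otherwise. A \emph{cluster} is a sequence of quadruples $(s,\delta,\tilde\delta,\cI)$, where $\cI$ is a nonempty set of indices of bounded cardinality, such that for large $n$:
\begin{enumerate}
\item[(C1)] $\varrho(M)\le1-\eps$, $\ \delta=\langle B_1M\rangle+o(n^{-1/2})$, $\ \tilde\delta=\langle B_2M\rangle+o(n^{-1/2})$;
\item[(C2)] the number $\Lambda=\kappa+n\max_{q\in\cI}e_q^2$ satisfies $\Lambda\le n^{1/4}$ and
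\[
\Lambda\sum_{q\notin\cI,\ |e_q|\le\eps}|e_q|^{-1}=o(\sqrt n).
\]
\end{enumerate}
\end{definition}

Condition (C2) allows a growing number of other outliers to approach $s$. The first part of the next theorem shows that the definition imposes no restriction on isolated outliers.

\begin{theorem}\label{th:all}
\begin{enumerate}
\item Let $P$ be arbitrary. Suppose that for some $\eps_0>0$, some integer $k_0$ and some real sequence $(x_n)$,
\[
\liminf_n\PP\big(\#\{q:|s_q-x_n|\le3\eps_0\}\le k_0\big)>0 .
\]
Then there are deterministic sets $\cQ_n$ of at most $k_0$ indices such that $\{q:|s_q-x_n|\le\eps_0\}\subset\cQ_n$ with probability tending to one. For any choice of $q_n\in\cQ_n$, there is a cluster with $q_n\in\cI$ and $e_{q_n}=0$.
\item Let $\rank P=o(\sqrt n)$ and $\inf_n\dist(s,\mathcal B_n)>0$. For small $\eps$, {\rm(C1)} holds with $\delta=\langle B_1M_0(s)\rangle$ and $\tilde\delta=\langle B_2M_0(s)\rangle$. If moreover the rank is bounded and $e_q=0$, these parameters define a cluster for some $\cI\ni q$.
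\end{enumerate}
\end{theorem}

Given a cluster, let $\cE=\operatorname{diag}(e_q)_{q\in\cI}$, and let the columns of $V$ be corresponding orthonormal eigenvectors of $\cH$ in $\F^{N+n}$. With $\mu_\alpha=\E|X_\alpha|^2X_\alpha$, define
\begin{align}
\cN&=I+\sum_{a,b}\big[(J-\Gamma(M,M))^{-1}\big]_{ab}\,\langle B_bM^2\rangle\,V^*B_aV,\notag\\
d_\alpha&=n^{-1/2}\,V^*\big(M_{jj}\ba_i\ba_i^*+M_{ii}\bb_j\bb_j^*\big)V,\notag\\
L&=\sqrt n\,V^*\bW V-\sum_\alpha d_\alpha\big(|X_\alpha|^2-1\big),\qquad
\fm=\frac1n\sum_\alpha M_{ii}M_{jj}\,V^*\Delta_\alpha(\mu_\alpha)V .\label{Lm}
\end{align}
To finitely many clusters we attach centered, jointly Gaussian Hermitian matrices $Z$ over $\F$, independent of $X$, with the following covariances. Take two clusters, possibly equal, the second being marked with primes. For Hermitian $A,A'$ over $\F$, put $Y=VAV^*$, $Y'=V'A'V'^*$ and $\Gamma=\Gamma(M,M')$. Then $\E[\Tr AZ\,\Tr A'Z']$ equals
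\begin{multline}\label{cov}
\frac2\beta\sum_{a,b}\big[(J-\Gamma)^{-1}-J\big]_{ab}\Tr(YB_aY'B_b)\\
-\frac2{\beta n}\sum_{i,j}\big(Y_{ii}Y'_{ii}M_{jj}M'_{jj}+Y_{jj}Y'_{jj}M_{ii}M'_{ii}\big).
\end{multline}
It is checked in Section \ref{sec:stable} that this is a covariance. For random vectors of bounded dimension, we write $U_n\simeq U_n'$ if $\E f(U_n)-\E f(U_n')\to0$ uniformly over the $1$-Lipschitz functions with $|f|\le1$.

\begin{theorem}\label{th:2}
Jointly for any finite family of clusters,
\[
\big(\sqrt n\,(s_q-s)\big)_{q\in\cI}\ \simeq\ \lambda\Big(\cN^{-1/2}\big(\sqrt n\,\cE+L+\fm+Z\big)\cN^{-1/2}\Big),
\]
where $\lambda(\cdot)$ is the vector of the eigenvalues in decreasing order.
\end{theorem}

The term $L$ depends in general on the whole law of the entries, and it need not be tight when $\kappa$ is unbounded. It simplifies in two cases.

\begin{corollary}\label{cor:deloc}
Suppose that $X$ is Gaussian, or that each cluster satisfies
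\begin{equation}\label{deloc}
\kappa\max_{i,j}\big(\|\ba_i^*V\|^2+\|\bb_j^*V\|^2\big)\longrightarrow0 .
\end{equation}
Then in Theorem \ref{th:2} the matrices $L+Z$ can be replaced with centered Gaussian matrices with covariances $\frac2\beta\sum_{a,b}[(J-\Gamma)^{-1}]_{ab}\Tr(YB_aY'B_b)$. For diagonal $C,D$ and the parameters of Theorem \ref{th:all}--(2), condition \eqref{deloc} holds as soon as all the rows and columns of $P$ have norms uniformly $o(\kappa^{-1/2})$.
\end{corollary}

\begin{remark}
Since $\fm=0$ for Gaussian entries, the conjecture of \cite{CCHM} holds up to the shift $\fm$, which appears in \cite{LPZZ} for simple real spikes. The shift cannot be dropped. Take $N=n$, $C=D=I$, iid entries, and let all the entries of $P$ equal $\omega/n$ with $\omega>1$. Then $s=\omega+1/\omega$, $\delta=\tilde\delta=-1/\omega$, $\cI=\{1\}$ is a cluster. The variable $\sqrt n(s_1-s)$ is asymptotically Gaussian, with mean $(1-\omega^{-2})\omega^{-2}\Re\mu_\alpha$ and variance $(1-\omega^{-2})/\beta$.
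\end{remark}

\begin{remark}
Condition \eqref{tail} is necessary, by the classical argument of \cite{BSY}. Take $N=n$, $C=D=I$, $\|P\|$ bounded, and iid entries with $t^4\PP(|X_\alpha|>t)\ge c>0$ along a sequence $t\to\infty$. For any $K$ and $n=\lfloor t^2/K^2\rfloor$, the number $n^2\PP(|X_\alpha|>K\sqrt n)$ is bounded below. As $s_1\ge n^{-1/2}\max|X_\alpha|-\|P\|$, the sequence $\PP(s_1>K)$ tends to zero for no $K$. Theorems \ref{th:1} and \ref{th:2} therefore both fail.
\end{remark}

\begin{remark}
The rank $o(\sqrt n)$ in Theorem \ref{th:all}--(2) is optimal. Take $N=n$ and $C=D=I$. Let the nonzero singular values of $P$ be $\omega>1$, once, and $\omega'<\omega$, with multiplicity $r=o(n)$. Then $\cI=\{1\}$ is a cluster with $e_1=0$ for
\[
s=\omega+\frac1\omega+\frac rn\,\frac{\omega'^2}{\omega(\omega^2-\omega'^2)},\qquad\delta=\tilde\delta=\omega-s .
\]
The last term of $s$ is absent from $\rho_1$, and it is visible as soon as $r$ is of order $\sqrt n$.
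\end{remark}

\subsection*{A word on notation}
The letters $K$ and $c$ denote positive constants independent of $n$. Error terms for matrices are in operator norm, $\|\cdot\|_\HS$ is the Hilbert--Schmidt norm, and $\|\cdot\|_p$ is the norm of $L^p(\PP)$. The number of positive eigenvalues of $Y$ is $n_+(Y)$. An event has \emph{overwhelming probability} if its complement has probability $O(n^{-p})$ for every $p$.

\section{Preliminaries and useful results}\label{sec:tools}

\subsection{Proof principles}
Instead of starting from $P$ and solving an equation, we start from a Hermitian matrix $M$ with $\varrho(M)<1$ and study
\begin{equation}\label{G}
G=\big(M^{-1}+\cS[M]+\bW\big)^{-1}.
\end{equation}
The matrix $G$ is bounded, has the inertia of $M$, and is close to $M$ when tested against deterministic vectors. None of these estimates involves $\|M^{-1}\|$, which is why $P$ can be arbitrary. For a cluster, $\bH-s$ is essentially a perturbation of $G^{-1}$ of small rank, and the outliers are read from $\sqrt n\,V^*(G-M)V$. The law of this matrix is obtained from a Stein identity, after the sum $L$ of independent terms has been removed.

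\subsection{Stable matrices}\label{sec:stable}
A sequence of invertible Hermitian matrices $M$ over $\F$ is \emph{stable} if $\|M\|\le1/\eps$ and $\varrho(M)\le1-\eps$ for some fixed $\eps>0$. Our constants depend on $M$ only through $\eps$.

Let $M,M'$ be stable and $\Gamma=\Gamma(M,M')$. This matrix is Hermitian, and the Cauchy--Schwarz inequality gives $|\Gamma_{ab}|^2\le\Gamma(M,M)_{ab}\Gamma(M',M')_{ab}$. Hence $|\Gamma_{12}|+|\Gamma_{11}\Gamma_{22}|^{1/2}\le1-\eps$. It follows that $(J-t\Gamma)^{-1}=\sum_{k\ge0}(tJ\Gamma)^kJ$ converges absolutely and is bounded uniformly in $t\in[0,1]$. The equation $\cK=Y+\cS[M\cK M']$ therefore has the unique solution
\begin{equation}\label{K}
\cK_{M,M'}[Y]=Y+\sum_{a,b}B_a\big[(J-\Gamma)^{-1}\big]_{ab}\langle B_bMYM'\rangle .
\end{equation}
In particular $I\le\cK_{M,M}[I]\le K$. Conversely, for any Hermitian $M$,
\begin{equation}\label{crit}
I\le\cK\le K\ \text{ and }\ \cK=I+\cS[M\cK M]+o(1)\quad\Longrightarrow\quad\varrho(M)\le1-1/(2K)
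\end{equation}
for large $n$. Indeed, $Y\mapsto\cS[MYM]$ is a positive map whose nonzero eigenvalues are those of $J\Gamma(M,M)$, and it sends $\cK$ below $(1-1/(2K))\cK$.

For fixed $a,b$, both $\Gamma(M,M')_{ab}$ and $\Tr(YB_aY'B_b)$ are Gram kernels in the unprimed and primed variables. After expansion of $(J-\Gamma)^{-1}$, the first line of \eqref{cov} is a sum of products of such kernels. The second line removes the diagonal parts of the two products $\Gamma_{22}\Tr(YB_1Y'B_1)$ and $\Gamma_{11}\Tr(YB_2Y'B_2)$, which leaves Gram kernels. Thus \eqref{cov}, which is real, is nonnegative definite.

\subsection{The free model}
We use the following combination of \cite[Th.~2.6]{BvH} and \cite[Th.~2.2]{BCSvH}.

\begin{proposition}\label{pr:free}
Let $H=H_0+\sum_\alpha Y_\alpha$ have size $\mathsf d$, where $H_0$ is deterministic and Hermitian and the $Y_\alpha$ are independent centered Hermitian matrices with $\|Y_\alpha\|\le R$. Let $\sigma^2=\|\E(H-H_0)^2\|$, and let $\upsilon^2$ be the norm of the covariance matrix of the entries of $H$. Write the Gaussian matrix with the same mean and covariance as $H_0+\sum_kA_kg_k$, with independent standard real $g_k$. Put
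\[
H_\fr=H_0\otimes1+\sum_kA_k\otimes(l_k+l_k^*),
\]
where the $l_k$ are the creation operators on the full Fock space. With probability at least $1-(\mathsf d+1)e^{-t}$, the Hausdorff distance between the spectra of $H$ and $H_\fr$ is at most a universal constant times
\[
\sqrt{\upsilon\sigma}\,(\log\mathsf d)^{3/4}+\upsilon\sqrt t+(R\sigma^2t^2)^{1/3}+Rt .
\]
\end{proposition}

We also recall that $\|H_\fr-H_0\otimes1\|\le2\sigma$. For our noise, $\sigma\le K$, $\upsilon\le Kn^{-1/2}$, and
\[
\cS^\sharp[Y]:=\E\bW Y\bW=\cS[Y]+\one_{\beta=1}\,n^{-1}(B_1Y^TB_2+B_2Y^TB_1)=\cS[Y]+O(\|Y\|/n).
\]
We write $\bW_\fr=\sL+\sL^*$ with $\sL=\sum_kA_k\otimes l_k$, so that $\sL^*Y\sL=\cS^\sharp[Y]$. The vacuum state is denoted $\tau$.

\subsection{Truncation}
The following lemma is proved in the appendix.

\begin{lemma}\label{lm:trunc}
On an enlarged probability space there are variables $\check X_\alpha$, having the mean and the covariance of $X_\alpha$, such that the pairs $(X_\alpha,\check X_\alpha)$ are independent and, uniformly in $\alpha$,
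\begin{gather*}
|\check X_\alpha|\le2n^{1/4},\qquad\E|\check X_\alpha|^4\le K\kappa,\\
\E|X_\alpha-\check X_\alpha|^3=o(1),\qquad\E\big||X_\alpha|^2-|\check X_\alpha|^2\big|=o(n^{-1/2}).
\end{gather*}
Let $\check\bW$ be built from $\check X$. Then $\|\bW-\check\bW\|\to0$ in probability, and with summable exceptional probabilities if $\sup\E|X_\alpha|^{13}<\infty$. If the matrices $U,U'$ are functions of $\check X$ with Hilbert--Schmidt norms at most one, then
\begin{equation}\label{trunc}
\|U^*(\bW-\check\bW)U'\|_\HS=o_P(n^{-1/2}),\qquad\|(\bW-\check\bW)U\|_\HS=o_P(n^{-1/4}).
\end{equation}
\end{lemma}

Proposition \ref{pr:free} applies to $H_0+\check\bW$ with $R\le Kn^{-1/4}$ and $t=\log^2n$. The Hausdorff distance is then $o(1)$ with overwhelming probability, uniformly in $H_0$. Likewise $\|\check X\|\le K\sqrt n$ with overwhelming probability.

\subsection{A control over the inertia}
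The factorization used next is the completion of a square behind Lehner's formula \cite{Leh}. Interpolation is the usual route to exact separation \cite{BS}, and \eqref{mass} is a form of the band mass formula of \cite{AEK}.

\begin{proposition}\label{pr:inertia}
Let $M$ be stable. With overwhelming probability, the matrices
\[
G_t=\big(M^{-1}+t\cS[M]+\sqrt t\,\check\bW\big)^{-1},\qquad t\in[0,1],
\]
all exist and satisfy $\|G_t\|\le K$. On this event, $G_1^{-1}+E$ has the inertia of $M$ for every Hermitian $E$ with $\|E\|<1/K$. Moreover,
\begin{equation}\label{mass}
(\Tr\otimes\tau)\,\one_{(0,\infty)}\big(M^{-1}+\cS^\sharp[M]+\bW_\fr\big)=n_+(M).
\end{equation}
\end{proposition}

\begin{proof}
With $\cK=\cK_{M,M}[I]$, we have $\sL^*M\cK M\sL=\cK-I+O(1/n)\le(1-c)\cK$. Hence $\|\cK^{1/2}M\sL\cK^{-1/2}\|^2\le1-c$, and $1+\sqrt t\,M\sL$ has a uniformly bounded inverse. So does
\[
M^{-1}+t\cS^\sharp[M]+\sqrt t\,\bW_\fr=(1+\sqrt t\,M\sL)^*\,M^{-1}\,(1+\sqrt t\,M\sL).
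\]
The positive spectral projection of this operator is norm continuous in $t$. Its trace is therefore constant, which gives \eqref{mass}. Replacing $\cS^\sharp$ with $\cS$ costs $O(1/n)$. Proposition \ref{pr:free} then bounds $G_t$ for $t\in n^{-1}\mathbb Z\cap[0,1]$, and the bound $\|\check\bW\|\le K$ extends this to all $t$. Finally, inertia is constant along a path of invertible Hermitian matrices, and $G_0=M$.
\end{proof}

\subsection{Differentiation with respect to one entry}\label{sec:one}
In this subsection the entries are truncated and the check marks are dropped. Thus $\E|X_\alpha|^3\le K$ and $\E|X_\alpha|^{4+p}\le K_p\kappa n^{p/4}$. Finitely many stable matrices $M,M',\dots$ are given, with the associated matrices $G,G',\dots$ of \eqref{G}.

Expectations are taken on the event $\Omega$ on which $\|X\|\le K\sqrt n$ and the bounds of Proposition \ref{pr:inertia} hold. A change of $X_\alpha$ within the disc $|x|\le2n^{1/4}$ moves $\bW$ by $O(n^{-1/4})$. Hence these bounds persist, with doubled constants, on the smallest event containing $\Omega$ that does not depend on $X_\alpha$. We use this larger event whenever we integrate over $X_\alpha$ alone. All the variables involved are polynomially bounded, so the exchange costs $O(n^{-p})$ for every $p$ and will not be mentioned again.

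For a fixed $\alpha=(i,j)$, a superscript $0$ means that $X_\alpha$ is set to zero, and $\E_\alpha$ is the integration over $X_\alpha$. The letter $h$ under $\E_h$ is an independent copy of $X_\alpha$. We shall use the resolvent expansion
\begin{equation}\label{exp}
G=G^0-n^{-1/2}G^0\Delta G^0+n^{-1}G^0\Delta G^0\Delta G^0-\cdots,\qquad\Delta=\Delta_\alpha(X_\alpha),
\end{equation}
stopped at a finite order.

Each computation involves a finite family of vectors of the form $x$, $Gx$ or $GYG'x$, with $x$ and $Y$ deterministic and bounded. We include $G'x$ in the family along with $GYG'x$. Let $\omega_i$ be the sum of $|u_i|$ over the vectors $u$ of the family, define $\omega_j$ likewise, and put $\omega_\alpha=\omega_i+\omega_j$ and $\pi_\alpha=\omega_i\omega_j$. Then
\begin{equation}\label{sums}
\sum_i\omega_i^2+\sum_j\omega_j^2\le K,\qquad\sum_\alpha\omega_\alpha^2\le Kn,\qquad\sum_\alpha\pi_\alpha^2\le K .
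\end{equation}
A change of $X_\alpha$ by $h$ moves each vector of the family by $O(n^{-1/2}|h|\omega_\alpha)$. So $\omega_\alpha$ varies by at most a factor two over the disc, and we need not distinguish it from $\omega^0_\alpha$. Also $\pi_\alpha^0\le\pi_\alpha+Kn^{-1/2}|X_\alpha|\omega_\alpha^2$, whence
\begin{equation}\label{pi0}
\sum_\alpha\E(\pi^0_\alpha)^2\le K .
\end{equation}
The following estimates are proved in the appendix.

\begin{lemma}\label{lm:res}
For truncated entries, bounded deterministic $u,v,Y$, and every $p\ge2$,
\begin{enumerate}
\item[(a)] $\|u^*(G-M)v\|_p\le K_pn^{-1/4}$ and $\|u^*(G-M)v\|_2\le K\sqrt{\kappa/n}$;
\item[(b)] $\|\langle B_a(G-M)\rangle\|_2\le Kn^{-3/4}$;
\item[(c)] $\|u^*(GYG'-M\cK_{M,M'}[Y]M')v\|_2\le Kn^{-1/4}$.
\end{enumerate}
\end{lemma}

\section{Proofs of the first order results}\label{sec:first}

\subsection*{Proofs of Theorem \ref{th:1} and Corollary \ref{cor:index}}
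Let $\eps_0=\inf_n\dist(\cJ,\mathcal B_n)$ and $s\in\cJ$. We have $\|M_0(s)\|\le1/\eps_0$ and $0\le M_0'(s)\le\eps_0^{-2}$. Differentiating the equation for $M_0$ gives $M_0'=M_0\cK M_0$ with $\cK=I+\cS[M_0']$. By \eqref{crit}, $M_0(s)$ is stable, uniformly in $s$. The derivative of $\cH(s)=\bP+M_0(s)^{-1}$ is $-\cK\le-I$, so $e_q(s)+s$ is nonincreasing.

Fix $0<\gamma<\eps_0$, and let $\Pi$ be the spectral projection of $\cH(s)$ on $[-\gamma,\gamma]$. Since $M_0^{-1}$ has no eigenvalue in this interval, $\rank\Pi\le2\rank P$. The matrices $M_\pm=(\cH(s)\pm2\gamma\Pi)^{-1}$ have norm at most $1/\gamma$, and they differ from $M_0$ by matrices of rank at most $4\rank P=o(n)$. They are therefore stable, and $\cS[M_\pm]=\cS[M_0]+o(1)$. Hence
\[
\bH-s\pm2\gamma\Pi=M_\pm^{-1}+\cS[M_\pm]+\check\bW+(\bW-\check\bW)+o(1).
\]
Proposition \ref{pr:inertia} shows that $n_+(M_-)\le n_+(\bH-s)\le n_+(M_+)$, outside an event of overwhelmingly small probability and the event $\{\|\bW-\check\bW\|>c\}$. In other words,
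\[
e_q(s)>\gamma\ \Rightarrow\ s_q>s,\qquad\qquad e_q(s)<-\gamma\ \Rightarrow\ s_q\le s .
\]
Apply this at those of the $O(n)$ points $\rho_q\pm2\gamma$ that lie in $\cJ$. At these points, $e_q(\rho_q-2\gamma)\ge2\gamma$ and $e_q(\rho_q+2\gamma)\le-2\gamma$. We get $\max_q|\pi_\cJ(s_q)-\rho_q|\le2\gamma$, and Lemma \ref{lm:trunc} gives both modes of convergence.

If $C=I$, write $m=m_n(s^2)$. The upper left block of $\cH(s)$ is $(sm)^{-1}I$, and its Schur complement is $-s(I+m(c_nD+P^*P))$. For $m>0$, the matrix $\cH(s)$ is invertible. For $m<0$, the eigenvalue $e_q(s)$ has the sign of $\theta_q+1/m$ when $q\le n$ and is negative otherwise. The formula for $\rho_q$ follows from the equation for $m_n$. \qed

\subsection*{Proof of Theorem \ref{th:all}}
Suppose that (C1) holds, that $e_q=0$, and that $\cH$ has at most $k$ eigenvalues in $[-\eps,\eps]$, with $k$ fixed. Then some $\cI\ni q$ satisfies (C2). Indeed, among the intervals $(\xi,\xi^3]$ with $\xi=(\log n)^{3^l}$ and $0\le l\le k$, one contains none of the numbers $\sqrt n|e_p|$. Take $\cI=\{p:\sqrt n|e_p|\le\xi\}$. Then $\Lambda\le2\xi^2$, and the sum in (C2) is at most $k\sqrt n/\xi^3$.

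Part (2) follows. For small $\eps$, the matrix $M-M_0(s)$ has bounded norm and rank at most $4\rank P$, as in the previous proof, and $k\le2\rank P$.

We turn to part (1). Let
\[
\sM(z)=(\mathrm{id}\otimes\tau)(\bP+\bW_\fr-z)^{-1}=\int\frac{\nu(dt)}{t-z},
\]
where $\nu$ is a nonnegative matrix-valued measure of mass $I$, real if $\beta=1$. Outside the spectrum of $\bP+\bW_\fr$, this function satisfies $\sM^{-1}=\bP-z-\cS^\sharp[\sM]$, see \cite{HT,HRS}. By Proposition \ref{pr:free} and Lemma \ref{lm:trunc}, the Hausdorff distance between this spectrum and that of $\bH$ tends to zero in probability. The hypothesis then provides deterministic points $x_-\in[x_n-2\eps_0,x_n-\eps_0]$ and $x_+\in[x_n+\eps_0,x_n+2\eps_0]$ at distance at least $c$ from the free spectrum.

Differentiation and \eqref{crit} show, as for $M_0$, that the matrices $\sM(x_\pm)$ are stable. Put
\[
\cQ_n=\{q:n_+(\sM(x_+))<q\le n_+(\sM(x_-))\}.
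\]
By Proposition \ref{pr:inertia}, with probability tending to one, $\cQ_n$ is the set of the $q$ such that $s_q\in[x_-,x_+]$. Hence $\#\cQ_n\le k_0$, and \eqref{mass} gives $\Tr\nu([x_-,x_+])\le k_0$.

Let $\sM^\circ$ be the Stieltjes transform of the restriction of $\nu$ to the complement of $[x_-,x_+]$. It is analytic and bounded within distance $c/2$ of this interval. For $s\in[x_-,x_+]$, define
\[
\delta=\langle B_1\sM^\circ(s)\rangle,\qquad\tilde\delta=\langle B_2\sM^\circ(s)\rangle,\qquad\cH(s)=\bP-s-\cS[\sM^\circ(s)] .
\]
At any point $z$ whose distance to the free spectrum is at least $\eta$,
\begin{equation}\label{circ}
|\langle B_a(\sM-\sM^\circ)(z)\rangle|+\|\cS^\sharp[\sM(z)]-\cS[\sM^\circ(z)]\|\le K/(n\eta).
\end{equation}
In particular $\cH(x_\pm)=\sM(x_\pm)^{-1}+O(1/n)$. Moreover $\cH'(s)=-\cK$, where $\cK=I+\cS[(\sM^\circ)'(s)]$ satisfies $I\le\cK\le K$. So the eigenvalue $e_q(s)$ of $\cH(s)$ has a zero in $[x_-,x_+]$ if $q\in\cQ_n$, while $|e_q(s)|\ge c/2$ on this interval otherwise.

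It remains to check (C1), uniformly in $s$. Take $\eps<c/2$, and let $M$ be as in Definition \ref{def}, so that $M^{-1}-\cH(s)$ has rank at most $k_0$. Let $\eta=n^{-1/3}$ and $z=s+\imath\eta$. By \eqref{circ}, $\sM(z)^{-1}=\cH(s)-\imath\eta\cK+O(n^{-2/3})$. Thus $\sM(z)$ differs from
\[
\big(\sM(z)^{-1}+M^{-1}-\cH(s)\big)^{-1}=M+\imath\eta M\cK M+O(n^{-2/3})
\]
by a matrix of rank at most $k_0$ and of norm $O(1/\eta)$. Taking traces and using \eqref{circ} again, we obtain
\[
\langle B_a\sM^\circ(s)\rangle+\imath\eta\langle B_a(\sM^\circ)'(s)\rangle=\langle B_aM\rangle+\imath\eta\langle B_aM\cK M\rangle+O(n^{-2/3}).
\]
The real part gives the two equations of (C1). The imaginary part gives $\cK=I+\cS[M\cK M]+O(n^{-1/3})$. By \eqref{crit}, $1-\varrho(M)$ is bounded below by a constant that does not depend on $\eps$, and (C1) holds for $\eps$ small enough. Taking for $s$ the zero of $e_{q_n}$ completes the proof. \qed

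\section{Proof of the second order result}\label{sec:second}

\subsection*{A limit theorem for quadratic forms}
In this subsection the entries are truncated and the conventions of Section \ref{sec:one} apply. Consider finitely many pairs $(M_l,v_l)$, where $M_l$ is stable and $v_l\in\F^{N+n}$ is deterministic and bounded. Put
\[
w_l=M_lv_l,\qquad y_l=G_lv_l,\qquad F_l=-\sqrt n\,v_l^*(G_l-M_l)v_l .
\]
Define $d_{l\alpha}$, $L_l$ and $\fm_l$ as in \eqref{Lm} with $V=w_l$, keeping in $\fm_l$ the third moments of the original entries. Let $\cV_{ll'}$ be given by \eqref{cov} with $Y=w_lw_l^*$ and $Y'=w_{l'}w_{l'}^*$. Let $R_l=F_l-L_l-\fm_l$ and $\Theta=(L_l,R_l)_l$.

\begin{lemma}\label{lm:stein}
Uniformly over the functions $f$ whose derivatives of order $0$, $1$ and $2$ are bounded by one,
\[
\E[R_lf(\Theta)]=\sum_{l'}\cV_{ll'}\,\E[\partial_{R_{l'}}f(\Theta)]+o(1).
\]
\end{lemma}

\begin{proof}
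We drop the index $l$ and mark the quantities attached to $l'$ with a prime. By Lemma \ref{lm:res}(a), we may add to $\Omega$ the requirement that all the numbers $|y_i-w_i|$, $|y_j-w_j|$, $|G_{ii}-M_{ii}|$ and $|G_{jj}-M_{jj}|$ be at most $n^{-1/5}$. The vectors $w_l$ and $y_l$ form the family that defines $\omega_\alpha$ and $\pi_\alpha$.

Call a family $(z_\alpha)$ of random variables \emph{small} if $\sum_\alpha\E|z_\alpha|^2\le Kn^{-c}$, and \emph{moderate} if this sum is at most $K\kappa$. The variables may also depend on the copy $h$. Since $\kappa=O(\log n)$, we have $\sum_\alpha\E|z_\alpha z'_\alpha|\to0$ when one family is small and the other is moderate. Introduce
\begin{gather*}
\ell_\alpha(h)=w^*\Delta_\alpha(h)w-d_\alpha|h|^2,\qquad g_\alpha(h)=w^*\Delta_\alpha(h)(y-w),\\
\varphi_\alpha(h)=y^*\Delta_\alpha(h)y-w^*\Delta_\alpha(h)w,\\
d_\alpha(h_1,h_2)=n^{-1/2}\big(h_1\bar h_2|w_i|^2M_{jj}+\bar h_1h_2|w_j|^2M_{ii}\big).
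\end{gather*}
When their arguments are $X_\alpha$ or $h$, the families $\ell_\alpha$, $g^0_\alpha$, $\varphi^0_\alpha$ and $d_\alpha(\cdot,\cdot)$ are moderate by \eqref{sums} and \eqref{pi0}. For $x,\tilde x\in\{w,y^0\}$ and $h_1,h_2\in\{X_\alpha,h\}$,
\begin{equation}\label{key}
n^{-1/2}x^*\Delta_\alpha(h_1)G^0\Delta_\alpha(h_2)\tilde x=d_\alpha(h_1,h_2)+\text{small}.
\end{equation}
Indeed, the terms containing $G^0_{ij}$ or $G^0_{ji}$ are $O(n^{-1/2}|h_1h_2|\pi^0_\alpha)$. The other two terms differ from $d_\alpha(h_1,h_2)$ by $O(n^{-1/2-1/5}|h_1h_2|\omega_\alpha)$. The next order in \eqref{exp} produces $O(n^{-1}|X_\alpha|^3\omega_\alpha^2)$ or $O(n^{-1}|h||X_\alpha|^2\omega_\alpha^2)$, and these are small because $\E|X_\alpha|^6\le K\kappa\sqrt n$. Consequently,
\begin{gather}
L-L^0=\ell_\alpha(X_\alpha),\qquad R-R^0=\varphi^0_\alpha(X_\alpha)+\text{small},\label{incr}\\
|\Theta-\Theta^0|\le K\big(|X_\alpha|\pi^0_\alpha+n^{-1/2}|X_\alpha|^2\omega_\alpha^2\big),\label{incr2}
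\end{gather}
and the family $\Theta-\Theta^0$ is moderate.

Write $U\approx U'$ if $\E[(U-U')f(\Theta)]\to0$ uniformly in $f$. Two facts will be used. First,
\begin{equation}\label{rule1}
\sum_\alpha(z_\alpha-\E_\alpha z_\alpha)\approx0\qquad\text{if $(z_\alpha)$ is small},
\end{equation}
because $f(\Theta)$ can be replaced with $f(\Theta)-f(\Theta^0)$ in the term of index $\alpha$. Second, if the $\gamma_\alpha\in\F$ are deterministic and $\sum|\gamma_\alpha|^2\le K$, then $\sum\Delta_\alpha(\gamma_\alpha)$ is bounded, and Lemma \ref{lm:res}(a) gives
\begin{equation}\label{rule2}
\sum_\alpha g_\alpha(\gamma_\alpha)\longrightarrow0\quad\text{in }L^2 .
\end{equation}

\emph{Step 1: $R\approx\sum_\alpha g^0_\alpha(X_\alpha)$.}
The identity $G-M=-M(\bW+\cS[M])G$ gives
\[
F=\sum_\alpha p_\alpha+\sqrt n\,w^*\cS[M]y,\qquad p_\alpha=w^*\Delta_\alpha(X_\alpha)y .
\]
By \eqref{exp} and \eqref{key}, $p_\alpha=\ell_\alpha(X_\alpha)+g^0_\alpha(X_\alpha)+\text{small}$. Hence \eqref{rule1} yields
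\[
\sum_\alpha(p_\alpha-\E_\alpha p_\alpha)\approx L+\sum_\alpha g_\alpha^0(X_\alpha).
\]
Expanding to one more order, with $\Delta=\Delta_\alpha(h)$, we get
\begin{gather*}
\E_\alpha p_\alpha=-k^0_\alpha+t^0_\alpha+O(\kappa n^{-3/2}\omega_\alpha^2),\\
k_\alpha=n^{-1/2}\E_h[w^*\Delta G\Delta y],\qquad t_\alpha=n^{-1}\E_h[w^*\Delta G\Delta G\Delta y].
\end{gather*}
The remainders sum to $O(\kappa n^{-1/2})$. The family $k_\alpha-k^0_\alpha=O(n^{-1}|X_\alpha|\omega_\alpha^2)$ is small. Its part linear in $X_\alpha$ is centered, so $\E_\alpha(k_\alpha-k^0_\alpha)=O(n^{-3/2}\omega_\alpha^2)$. By \eqref{rule1} and Lemma \ref{lm:res}(b),
\[
\sum_\alpha k^0_\alpha\approx\sum_\alpha k_\alpha=\sqrt n\,w^*\cS^\sharp[G]y\approx\sqrt n\,w^*\cS[M]y .
\]
Next, $t_\alpha-t^0_\alpha=O(n^{-3/2}|X_\alpha|\omega_\alpha^2)$, so $\sum t^0_\alpha\approx\sum t_\alpha$. The terms of $t_\alpha$ containing $G_{ij}$ or $G_{ji}$ are $O(n^{-1}\omega_\alpha^2|G_{ij}|)$. They sum to $O(n^{-1/2})$, since $\sum_i|G_{ij}|$ and $\sum_j|G_{ij}|$ are $O(\sqrt n)$. What remains is
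\[
n^{-1}\sum_\alpha G_{ii}G_{jj}\,w^*\Delta_\alpha(\check\mu_\alpha)y,
\]
where $\check\mu_\alpha=\mu_\alpha+o(1)$ is the truncated third moment. As $\sum\pi_\alpha\le Kn$, we may replace $G_{ii}G_{jj}\check\mu_\alpha$ with $M_{ii}M_{jj}\mu_\alpha$. By \eqref{rule2}, we may then replace $y$ with $w$. Thus $\sum t^0_\alpha\approx\fm$, which completes Step 1.

\emph{Step 2: expansion of $f$.}
The variable $g^0_\alpha(X_\alpha)$ is centered under $\E_\alpha$, and it is bounded by $K|X_\alpha|\min(n^{-1/5},\pi^0_\alpha)$. By \eqref{incr2},
\begin{align*}
\sum_\alpha\E|g^0_\alpha(X_\alpha)|\,|\Theta-\Theta^0|^2
&\le Kn^{-1/5}\sum_\alpha\E(\pi^0_\alpha)^2+K\kappa n^{-3/4}\sum_\alpha\E\,\pi_\alpha^0\omega_\alpha^4\\
&\le Kn^{-1/5}+K\kappa n^{-1/4}.
\end{align*}
Taylor's formula and \eqref{incr} then give
\[
\E[Rf(\Theta)]=\sum_\alpha\E[\nabla f(\Theta^0)\cdot c^0_\alpha]+o(1),\qquad
c_\alpha=\Big(\E_h[g_\alpha(h)\ell'_\alpha(h)],\ \E_h[g_\alpha(h)\varphi'_\alpha(h)]\Big)_{l'} .
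\]
We now restore the entry $X_\alpha$. By \eqref{exp} and \eqref{key},
\begin{align*}
g_\alpha(h)&=g^0_\alpha(h)-d_\alpha(h,X_\alpha)+\text{small},\\
\varphi'_\alpha(h)&=\varphi'^{\,0}_\alpha(h)-d'_\alpha\,(h\bar X_\alpha+\bar hX_\alpha)+\text{small}.
\end{align*}
In the products, the terms linear in $X_\alpha$ vanish under $\E_\alpha$, and $\E[h\bar X_\alpha(h\bar X_\alpha+\bar hX_\alpha)]=2/\beta$. With $\hat c_\alpha=(0,\frac2\beta d_\alpha d'_\alpha)_{l'}$, we obtain
\[
\sum_\alpha\E|\E_\alpha c_\alpha-c^0_\alpha-\hat c_\alpha|\to0 .
\]
Since $\nabla f(\Theta^0)$ does not depend on $X_\alpha$, we may replace $c^0_\alpha$ with $c_\alpha-\hat c_\alpha$. This family is small, because $|c_\alpha|\le Kn^{-1/5}(\pi_\alpha+n^{-1/2}\omega_\alpha^2)$ and $|\hat c_\alpha|\le Kn^{-1}\omega_\alpha^2$. So we may also replace $\Theta^0$ with $\Theta$:
\[
\E[Rf(\Theta)]=\E\Big[\nabla f(\Theta)\cdot\sum_\alpha(c_\alpha-\hat c_\alpha)\Big]+o(1).
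\]

\emph{Step 3: the sums.}
We have $\E_h[g_\alpha(h)\ell'_\alpha(h)]=g_\alpha(\gamma_\alpha)$ with $\gamma_\alpha=\E_h[h\ell'_\alpha(h)]$. The sum of these terms tends to zero by \eqref{rule2}. For the second component, a direct computation gives
\begin{multline*}
\sum_\alpha\E_h[g_\alpha(h)\varphi'_\alpha(h)]\\
=\frac2\beta\sum_{a,b}J_{ab}\Big((w^*B_ay')\,y'^*B_b(y-w)-(w^*B_aw')\,w'^*B_b(y-w)\Big).
\end{multline*}
By Lemma \ref{lm:res}(a) and (c), this equals, up to $o(1)$ in $L^1$,
\[
\frac2\beta\sum_{a,b}J_{ab}\,(w^*B_aw')\;w'^*\big(\cK_{M',M}[B_b]-B_b\big)w .
\]
Let $\Gamma=\Gamma(M,M')$, so that $\Gamma(M',M)=\Gamma^T$. Formula \eqref{K} gives
\[
\sum_bJ_{ab}\big(\cK_{M',M}[B_b]-B_b\big)=\sum_b\big[(J-\Gamma)^{-1}-J\big]_{ab}B_b .
\]
We recognize the first line of \eqref{cov}. Finally, $-\frac2\beta\sum_\alpha d_\alpha d'_\alpha$ is the second line of \eqref{cov}, up to cross terms which sum to $O(1/n)$.
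\end{proof}

\begin{proposition}\label{pr:clt}
Let $Z$ be a centered Gaussian vector with covariance $\cV$, independent of $X$. Then $(F_l)_l\simeq(L_l+\fm_l+Z_l)_l$.
\end{proposition}

\begin{proof}
Let $f$ have bounded derivatives up to order three, and put
\[
\psi(t)=\E f\big(L,\sqrt t\,R+\sqrt{1-t}\,Z\big).
\]
Differentiate in $t$. Apply Lemma \ref{lm:stein} to $R$ conditionally on $Z$, and Gaussian integration by parts to $Z$. The second order terms cancel, and $|\psi'(t)|\le o(1)/\sqrt t$ uniformly in $t$. So $\psi(1)-\psi(0)\to0$. By convolution, bounded Lipschitz functions are uniformly approximated by such functions $f$. Hence $(L,R)\simeq(L,Z)$.
\end{proof}

\subsection*{Proof of Theorem \ref{th:2}}
We return to the original entries. Passing to subsequences, we may assume that the cardinalities of the sets $\cI$ are fixed. For each cluster, $M$ is stable and $MV=V$. Let $G$ be given by \eqref{G}, let $\check G$ be its truncated version, and put $E=\bW-\check\bW$. With probability tending to one, both $G$ and $\check G$ are bounded and have the inertia of $M$. Moreover,
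\[
G-\check G=-GE\check G=-\check GE\check G+\check GEGE\check G .
\]
For deterministic $U_1,U_2$, \eqref{trunc} and Lemma \ref{lm:res} therefore give
\begin{align}
\sqrt n\,\|U_1^*(G-\check G)U_2\|_\HS&=o_P(1)\,\|U_1\|_\HS\|U_2\|_\HS,\label{e1}\\
\sqrt n\,\|U_1^*(G-M)U_2\|_\HS&=O_P(\sqrt\kappa)\,\|U_1\|_\HS\|U_2\|_\HS,\label{e2}\\
V^*G^2V&=\cN+O_P(n^{-1/4}).\label{e3}
\end{align}
Truncation changes $L$ by $o_P(1)$. For the linear part, this follows from $\E|X_\alpha-\check X_\alpha|^2\to0$. For the quadratic part, it follows from $\sum\|d_\alpha\|\le K\sqrt n$ and $\E||X_\alpha|^2-|\check X_\alpha|^2|=o(n^{-1/2})$. Put $F=-\sqrt n\,V^*(G-M)V$. By \eqref{e1}, Proposition \ref{pr:clt} and polarization,
\begin{equation}\label{F}
F\simeq L+\fm+Z\qquad\text{jointly for all the clusters.}
\end{equation}

It remains to express the outliers through $F$. The counting argument is in the spirit of \cite{BGN,Huang}. Let $U=[V\ V_2]$ collect orthonormal eigenvectors of $\cH$ for all its eigenvalues in $[-\eps,\eps]$, and let $T=\operatorname{diag}(1-e_q)>0$ over these eigenvalues. Then $M^{-1}=\cH+UTU^*$, and (C1) gives
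\[
\bH-s=G^{-1}-UTU^*+o(n^{-1/2}).
\]
By Weyl's inequality we may discard the last term. For $|x|\le c$, put $G(x)=(G^{-1}-x)^{-1}$, which has the inertia of $M$. Computing the inertia of
\[
\begin{bmatrix}G^{-1}-x&U\\U^*&T^{-1}\end{bmatrix}
\]
from its two Schur complements, we find
\begin{equation}\label{count}
\#\{q:s_q>s+x\}=\#\{q:e_q>\eps\}+n_+\big(T^{-1}-U^*G(x)U\big).
\end{equation}
Take $x=t/\sqrt n$ with $|t|\le K_1\sqrt\Lambda$, where $K_1$ is any constant. Since $U^*MU=I$,
\begin{multline*}
\sqrt n\big(T^{-1}-U^*G(x)U\big)\\
=\operatorname{diag}\Big(\frac{\sqrt n\,e_q}{1-e_q}\Big)-\sqrt n\,U^*(G-M)U-t\,U^*G^2U+O(t^2n^{-1/2}).
\end{multline*}
Let $T_2$ be the block of the first term that corresponds to $V_2$. Condition (C2) says that $\sqrt\Lambda\,\||T_2|^{-1/2}\|_\HS\to0$. Multiply the matrix on both sides by $\operatorname{diag}(I,|T_2|^{-1/2})$. Using \eqref{e2}, \eqref{e3} and $\kappa\le\Lambda\le n^{1/4}$, we obtain
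\[
\begin{bmatrix}\sqrt n\,\cE+F-t\cN&0\\0&\operatorname{sign}(T_2)\end{bmatrix}+o_P(1),
\]
uniformly in $t$. Let $q_0=\#\{q\notin\cI:e_q>0\}$. By (C2), the set $\cI$ consists, for large $n$, of the $\#\cI$ integers that follow $q_0$. A last Schur complement turns \eqref{count} into
\[
\#\{q:\sqrt n(s_q-s)>t\}=q_0+n_+\big(\sqrt n\,\cE+F-t\cN+o_P(1)\big).
\]
Now $\cN\ge I$ and $\|\sqrt n\,\cE+F\|=O_P(\sqrt\Lambda)$. As $K_1$ is arbitrary,
\[
\big(\sqrt n(s_q-s)\big)_{q\in\cI}=\lambda\big(\cN^{-1/2}(\sqrt n\,\cE+F)\cN^{-1/2}\big)+o_P(1).
\]
The right hand side is a Lipschitz function of $F$, uniformly in $n$, so \eqref{F} concludes the proof. \qed

\subsection*{Proof of Corollary \ref{cor:deloc}}
The linear part of $L$ has covariances $\frac2\beta\sum_{a,b}J_{ab}\Tr(YB_aY'B_b)$. Under \eqref{deloc}, it is asymptotically Gaussian by Lyapunov's theorem. The quadratic part, once truncated, has variance at most $K\kappa\sum\|d_\alpha\|^2\to0$. The second line of \eqref{cov} also tends to zero.

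If $X$ is Gaussian, the linear part is Gaussian. Replace the variables $|X_\alpha|^2-1$, one at a time, with independent Gaussian variables of variance $2/\beta$. Since $\E X_\alpha(|X_\alpha|^2-1)=0$, Taylor's formula bounds the total error for a smooth test function by $K\max\|d_\alpha\|=O(n^{-1/2})$. The covariance of the new sum cancels the second line of \eqref{cov}, up to $O(1/n)$.

Finally, a column $v$ of $V$ with eigenvalue $e$ satisfies $v=-(M_0(s)^{-1}-e)^{-1}\bP v$. When $C$ and $D$ are diagonal, this inverse is diagonal and bounded. The coordinates of $v$ are then at most $K$ times the largest row norm of $\bP$. \qed

\appendix
\section{Proofs of Lemmas \ref{lm:trunc} and \ref{lm:res}}

\subsection{Proof of Lemma \ref{lm:trunc}}
All the estimates are uniform in $\alpha$. Let $\theta=n^{1/4}$ and $p=\PP(|X_\alpha|>\theta)$. By \eqref{tail}, $\E|X_\alpha|^k\one_{|X_\alpha|>\theta}=o(\theta^{k-4})$ for $0\le k\le3$. Write $X_\alpha=(1-\chi)\xi'+\chi\xi''$ with independent $\chi,\xi',\xi''$. Here $\chi$ is Bernoulli with parameter $p$, and $\xi'$ and $\xi''$ have the law of $X_\alpha$ conditioned on $|X_\alpha|\le\theta$ and on $|X_\alpha|>\theta$ respectively. Put
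\[
\xi=\E[X_\alpha\,|\,\xi']=(1-p)(\xi'-\E\xi'),\qquad\zeta_\alpha=X_\alpha-\xi .
\]
Then $\E[\zeta_\alpha|\xi']=0$ and $\E[|\zeta_\alpha|^2|\xi']\le4p\,\E|\xi''|^2=o(n^{-1/2})$. The covariances of $\xi$ and $X_\alpha$, viewed as real vectors, thus differ by $o(n^{-1/2})$. Let $\check X_\alpha$ be the image of $\xi$ under a real linear map $\mathrm{Id}+o(n^{-1/2})$ that makes them equal. On $\{\chi=0\}$ we have $|X_\alpha-\check X_\alpha|\le o(n^{-1/2})(1+|X_\alpha|)$. On $\{\chi=1\}$ we have $|\check X_\alpha|\le2\theta\le2|X_\alpha|$. The four scalar estimates follow.

We have $\bW-\check\bW=E_1+E_2$, where $E_1$ is built from the $\zeta_\alpha$ and $E_2$ from the variables $\xi-\check X_\alpha$. The latter are independent, centered, and bounded by $o(n^{-1/2})|\check X_\alpha|$. Proposition \ref{pr:free} gives $\|E_2\|=o(n^{-1/2})$ with overwhelming probability. Conditionally on $\check X$, the $\zeta_\alpha$ are independent and centered, so
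\[
\E[\|U^*E_1U'\|_\HS^2\,|\,\check X]=o(n^{-3/2}),\qquad\E[\|E_1U\|^2_\HS\,|\,\check X]=o(n^{-1/2}).
\]
This proves \eqref{trunc}.

To bound $\|E_1\|$, split the $\zeta_\alpha$ at the level $n^{2/5}$. Each exceeds this level with probability $o(n^{-8/5})$. With probability $1-O(n^{-1/5})$, no two of the large ones share a row or a column. The norm of the matrix they form is then their maximal modulus, which is $o_P(\sqrt n)$ by \eqref{tail}. The remaining parts have means $o(n^{-6/5})$, which contribute $o(1)$. After centering, they satisfy the assumptions of Proposition \ref{pr:free} with $\sigma=o(n^{-1/4})$ and $R\le Kn^{-1/10}$. Hence $\|E_1\|\to0$ in probability.

If the thirteenth moments are bounded, all the $\chi$ vanish outside an event of probability $O(n^{-5/4})$. In that case $\max|\zeta_\alpha|=o(n^{-3/4})$ and $\|E_1\|=o(1)$. \qed

\subsection{Proof of Lemma \ref{lm:res}}
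\emph{Concentration.} Let $S$ be a function of the entries, let $S^\alpha$ be its value when $X_\alpha$ is replaced with an independent copy, and let $\E'$ integrate over the copies. By \cite[Th.~2]{BBLM}, for $p\ge2$,
\[
\|S-\E S\|_p^2\le Kp\,\Big\|\sum_\alpha\E'|S-S^\alpha|^2\Big\|_{p/2}.
\]
Take $S=u^*Gv$ or $S=u^*GYG'v$. A change of $X_\alpha$ by $x$ changes $S$ by at most $K(n^{-1/2}|x|\pi_\alpha+n^{-1}|x|^2\omega_\alpha^2)$. We have $|x|\le4n^{1/4}$, and on $\Omega$ the rows and columns of $X$ have squared norms at most $Kn$. By \eqref{sums},
\[
\sum_\alpha\E'|S-S^\alpha|^2\le Kn^{-1/2}\sum_\alpha\pi_\alpha^2+Kn^{-3/2}\sum_\alpha(1+|X_\alpha|^2)\omega_\alpha^2\le Kn^{-1/2}.
\]
Thus $\|S-\E S\|_p\le K_pn^{-1/4}$. The same bound follows for $\langle B_aGYG'\rangle$ by averaging over a basis. The Efron--Stein inequality and \eqref{pi0} also give
\[
\operatorname{Var}S\le\sum_\alpha\E|S-S^0|^2\le K\kappa/n .
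\]
For $S=\langle B_aG\rangle$, the change is at most $K(n^{-3/2}|x||(GB_aG)_{ij}|+n^{-2}|x|^2)$. The sum of squares is $O(n^{-3/2})$, so $\|S-\E S\|_2\le Kn^{-3/4}$. All these bounds hold for $G_t$, uniformly in $t$.

\emph{Integration by parts.} We use the expansion of \cite{KKP} to the lowest order. Let $\Phi(h,x)$ be real linear in $h$ and smooth in $x$ on the disc $|x|\le2n^{1/4}$, and let $\partial_h$ be the derivative in $x$ in the direction $h$. Taylor's formula at $x=0$ and the bound $\E|X_\alpha|^3\le K$ give
\[
\E_\alpha\Phi(X_\alpha,X_\alpha)=\E_\alpha\E_h\,\partial_h\Phi(h,X_\alpha)+O\big(\sup_{|h|\le1,\,x}\|\nabla_x^2\Phi\|\big).
\]
Apply this to $n^{-1/2}u^*\Delta_\alpha(h)Gv$ and to $n^{-1/2}u^*\Delta_\alpha(h)GYG'v$. The remainders are $O(n^{-3/2}\omega_\alpha^2)$. Summing over $\alpha$ and replacing $\cS^\sharp$ with $\cS$, we get
\begin{gather}
\E\big[\bW G+\cS[G]G\big]=O(n^{-1/2}),\label{ip1}\\
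\E\big[\bW GYG'+\cS[G]GYG'+\cS[GYG']G'\big]=O(n^{-1/2}).\label{ip2}
\end{gather}
Now take $\Phi=n^{-3/2}\Tr Y\Delta_\alpha(h)G$. The remainder is $n^{-5/2}$ times a sum of cyclic products of three entries of $G$ and $GY$. Since each $\Delta_\alpha$ exchanges $i$ and $j$, each product contains an entry of index $(i,j)$ or $(j,i)$. The moduli of these entries sum to $O(n^{3/2})$, and each of them varies by $O(n^{-1/4})$ over the disc. Hence
\begin{equation}\label{ip3}
\big\langle Y\,\E[\bW G+\cS[G]G]\big\rangle=O(n^{-3/4}).
\end{equation}
The same estimates hold with $(G,\bW,\cS)$ replaced by $(G_t,\sqrt t\,\bW,t\cS)$.

\emph{The means.} Start from $G_t-M=-M(\sqrt t\,\bW+t\cS[M])G_t$. By \eqref{ip1}, \eqref{ip3} and the concentration of $\langle B_aG_t\rangle$,
\[
\E G_t-M=tM\cS[\E G_t-M]\,\E G_t+\mathcal R_t,
\]
where $\|\mathcal R_t\|\le Kn^{-1/2}$ and $|\langle B_a\mathcal R_t\rangle|\le Kn^{-3/4}$. Let $x(t)=(\langle B_a(\E G_t-M)\rangle)_{a=1,2}$. Then $\|\E G_t-M\|\le K(|x(t)|+n^{-1/2})$, and
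\[
\big(I-t\,\Gamma(M,M)J\big)x(t)=O\big(|x(t)|^2+n^{-1/2}|x(t)|+n^{-3/4}\big).
\]
The matrix on the left has a bounded inverse. The function $x$ is continuous and $x(0)$ is negligible, so $|x(t)|\le Kn^{-3/4}$ on $[0,1]$. This proves (a) and (b).

Finally, $GYG'=MYG'-M(\bW+\cS[M])GYG'$. By \eqref{ip2} and the preceding estimates, $Q=\E\,GYG'$ satisfies $Q=M(Y+\cS[Q])M'+O(n^{-1/4})$. It follows from \eqref{K} that $Y+\cS[Q]=\cK_{M,M'}[Y]+O(n^{-1/4})$, and (c) is proved. \qed

\end{document}
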